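\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\length}{\operatorname{length}}

\begin{document}

\title{A short construction of complete minimal discs in Hadamard manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ripoll and Tomi on the asymptotic
Plateau problem for discs in Hadamard manifolds of unbounded curvature. The
proof also shows that the disc takes its boundary values continuously.
\end{abstract}

\section{Introduction}

The asymptotic Plateau problem asks for a complete minimal submanifold of a
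negatively curved space with a prescribed boundary at infinity. Anderson solved
it in hyperbolic space, for area minimizing currents \cite{An1} and, in
dimension three, for embedded discs \cite{An2}. Bangert and Lang \cite{BL}
treated metrics bi-Lipschitz to one of pinched negative curvature, and Casteras,
Holopainen and Ripoll \cite{CHR} found minimizing currents in Hadamard manifolds
which are strictly convex at infinity; see \cite{Cos} for a survey. Ripoll and
Tomi \cite{RT} constructed minimal discs without assuming convexity at infinity,
in manifolds whose curvature may tend to $-\infty$ at any rate. Their theorem is
the subject of this paper.

The proof in \cite{RT}, the only one known to us, takes a limit of Plateau
solutions in a suitable ball model. Their Euclidean energy is bounded by means
of a comparison with cones, a new monotonicity formula and the coarea formula.
Each solution is normalized at an interior point, so the boundary values may
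collapse in the limit, and an iterated blow-up is needed to recover the curve.

We keep the ball model and the approximating discs, and replace the rest by
three observations. First, the squared Euclidean norm of a minimal disc $U$ in
the model satisfies $\Delta|U|^{2}\geq2|\nabla U|^{2}$, so the divergence
theorem bounds the energy. Secondly, we normalize at three boundary points. Then
the boundary values cannot collapse, and by a Schwarz lemma a sequence of discs
escaping to infinity would have a constant limit. Thirdly, the same Schwarz lemma
makes the limit continuous on the closed disc, and so proper. No monotonicity
formula, barrier or blow-up is used.

Let $N$ be a smooth Hadamard manifold of dimension $n\geq3$, and let
$\overline N=N\cup\partial_{\infty}N$ be its compactification in the cone
topology \cite{EO}. For $S\subset N$ put
$\partial_{\infty}S=\overline S\cap\partial_{\infty}N$. Fix $o\in N$ and write
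$r=d(\cdot,o)$. Let $k^{+}(s)$ and $k^{-}(s)$ be the supremum and the infimum of
the sectional curvatures of the planes containing $\grad r$ at the points where
$r=s$. The open unit balls of $\mathbb R^{2}=\mathbb C$ and of $\mathbb R^{n}$
are denoted by $D$ and $B$. A \emph{monotone parametrization} of a Jordan curve
is a continuous, weakly monotone map of degree $\pm1$ from $\partial D$ onto the
curve.

\begin{theorem}\label{main}
Suppose that a continuous non-increasing function
$k_{0}:[0,\infty)\to(-\infty,0)$ satisfies
\begin{equation}\label{hyp}
k^{+}\leq k_{0}\qquad\text{and}\qquad
\int_{0}^{\infty}\frac{k_{0}-k^{-}}{\sqrt{-k_{0}}}\,ds<\infty .
\end{equation}
Then there is a diffeomorphism $\Phi:N\to B$, extending to a homeomorphism
$\overline N\to\overline B$, with the following property. For every Jordan curve
$\Gamma\subset\partial B$ of finite Euclidean length there is a proper, possibly
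branched, minimal immersion $u:D\to N$ such that $\Phi\circ u$ lies in the
Sobolev space $H_{2}^{1}(D,\mathbb R^{n})$ and extends continuously to
$\overline D$, with a monotone parametrization of $\Gamma$ as boundary values.
If $n=3$, then $u$ is an embedding.
\end{theorem}

\begin{remark}
Giving $B$ the metric which makes $\Phi$ an isometry, one obtains Theorem 1 of
\cite{RT}, in the same model. There the boundary values are a Sobolev trace, and
it is left open whether $\partial_{\infty}u(D)=\Gamma$. Continuity gives this
equality. Hence Theorem 3 of \cite{RT} also follows, without its strict
convexity hypothesis.
\end{remark}

Besides the model and the idea of working in $H_{2}^{1}$, we take from \cite{RT}
the comparison with $\cosh$ in Lemma \ref{jacobi}. The integral estimate in
Lemma \ref{schwarz} is a variant of their Lemma 13(i). No result of that paper is
assumed. In hyperbolic space, the function $\psi$ below and its use in Lemma
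\ref{energy} are those of Min and Seo \cite{MS}. The three point normalization
is that of the classical Plateau problem \cite{Co}.

\section{Geometric preliminaries}

We write $\Vert\cdot\Vert$ for the norm of $N$ and $|\cdot|$ for Euclidean
norms. Put $a=\sqrt{-k_{0}(0)}$, and let $F$ solve
\[
F''+k_{0}F=0,\qquad F(0)=0,\quad F'(0)=1 .
\]
Since $k_{0}\leq-a^{2}$, we have $F'\geq1$ and $F'(s)/F(s)\geq a\coth(as)$, and
$F$ grows at least exponentially. Since $k^{+}\leq k_{0}$, the Hessian comparison
theorem \cite{GW} gives
\begin{equation}\label{hess}
\Hess r\geq\frac{F'(r)}{F(r)}\left(\langle\ ,\ \rangle-dr^{2}\right)
\qquad\text{on }N\setminus\{o\}.
\end{equation}

\begin{lemma}\label{jacobi}
Let $J$ be a normal Jacobi field along a unit speed ray from $o$, with $J(0)=0$
and $\Vert J'(0)\Vert=1$. Then $F\leq\Vert J\Vert\leq\Lambda F$, where
$\ln\Lambda$ is the integral in (\ref{hyp}).
\end{lemma}

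\begin{proof}
Put $Y=J/F$, so that $Y(0+)=J'(0)$. By (\ref{hess}),
$(\ln\Vert J\Vert)'\geq F'/F$, which gives the lower bound. In a parallel normal
frame $J''+\mathcal RJ=0$, where $\mathcal R$ is symmetric with eigenvalues in
$[k^{-},k_{0}]$. Thus $(F^{2}Y')'=F^{2}(k_{0}-\mathcal R)Y$, and
$F^{2}Y'=FJ'-F'J$ vanishes at $0$. Integrating twice,
\[
\Vert Y(s)\Vert\leq1+\int_{0}^{s}(k_{0}-k^{-})(t)\,\Vert Y(t)\Vert
\left(\int_{t}^{\infty}\frac{F(t)^{2}}{F(\sigma)^{2}}\,d\sigma\right)dt .
\]
Fix $t$ and let $b=\sqrt{-k_{0}(t)}$. On $[t,\infty)$ we have $F''\geq b^{2}F$,
hence $F(\sigma)\geq F(t)\cosh(b(\sigma-t))$. So the inner integral is at most
$1/b$, and Gronwall's inequality gives $\Vert Y\Vert\leq\Lambda$.
\end{proof}

We now describe the ball model of \cite{RT}. Identify $T_{o}N$ isometrically
with $\mathbb R^{n}$ and define, for $|\xi|=1$,
\[
g(s)=\exp\left(-\int_{s}^{\infty}\frac{dt}{F(t)}\right),\qquad
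\mu=g'=\frac gF,\qquad \Phi(\Exp_{o}(s\xi))=g(s)\xi .
\]
Since $1/F(t)-1/t$ is bounded near $0$, we have $g(0+)=0$ and
$0<\mu(0+)<\infty$. Moreover $\mu'=\mu(1-F')/F$ is non-positive and tends to $0$
at $0$. Hence $g\in C^{2}([0,\infty))$ increases from $0$ to $1$, and $\mu$ is
positive, bounded and tends to $0$ at infinity. It follows that $\Phi:N\to B$ is
a diffeomorphism. (Its smoothness depends on that of $k_{0}$; we use only that it
is $C^{1}$.) Sending the class of the ray $\Exp_{o}(s\xi)$ to $\xi$ extends
$\Phi$ to a homeomorphism $\overline N\to\overline B$ \cite{EO}.

In polar coordinates the pull-back of the Euclidean metric by $\Phi$ is
$\mu^{2}(dr^{2}+F^{2}d\xi^{2})$. So the Gauss lemma and Lemma \ref{jacobi} give
\begin{equation}\label{comp}
\Lambda^{-1}\mu(r)\Vert v\Vert\leq|d\Phi(v)|\leq\mu(r)\Vert v\Vert,
\qquad v\in TN .
\end{equation}

A smooth map $u:D\to N$ is \emph{conformal} if $u_{x}\perp u_{y}$ and
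$\Vert u_{x}\Vert=\Vert u_{y}\Vert$. For such a map we always write
\[
\lambda=\Vert u_{x}\Vert,\qquad U=\Phi\circ u,\qquad
|\nabla U|^{2}=|U_{x}|^{2}+|U_{y}|^{2}.
\]
By (\ref{comp}),
\begin{equation}\label{gradU}
|\nabla U|^{2}\leq2\mu(r\circ u)^{2}\lambda^{2}.
\end{equation}
Both of our estimates come from the next lemma.

\begin{lemma}\label{lap}
Let $\varphi=\ln\cosh(ar)$ and $\psi=\frac12|\Phi|^{2}=\frac12g(r)^{2}$. Every
conformal harmonic map $u:D\to N$ satisfies
\[
\Delta(\varphi\circ u)\geq a^{2}\lambda^{2},\qquad
\Delta(\psi\circ u)\geq|\nabla U|^{2}.
\]
\end{lemma}

\begin{proof}
Both functions have the form $f(r)$ with $f\in C^{2}([0,\infty))$, $f'\geq0$ and
$f'(0)=0$; in particular they are $C^{2}$ on $N$. Let $e_{1},e_{2}$ be orthonormal
vectors at a point other than $o$, and let
$\tau=dr(e_{1})^{2}+dr(e_{2})^{2}\in[0,1]$. By (\ref{hess}),
\[
\sum_{i=1}^{2}\Hess f(r)(e_{i},e_{i})\geq f''\tau+f'\frac{F'}{F}(2-\tau).
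\]
For $\varphi$ we have $f''\geq0$ and $f'F'/F\geq a^{2}$, so the right side is at
least $a^{2}$. For $\psi$ we have $f'=\mu^{2}F$ and $f''=\mu^{2}(2-F')$, so it
equals
\[
2\mu^{2}\left(\tau+F'(1-\tau)\right)\geq2\mu^{2}.
\]
By continuity the two bounds for the sum hold at $o$ as well. Since $u$ is
conformal and harmonic, $\Delta(f(r)\circ u)$ is $\lambda^{2}$ times such a sum.
Now use (\ref{gradU}).
\end{proof}

\section{The approximating discs}

We shall use four classical facts.

\begin{enumerate}
\item[(A)] If $u,v$ are harmonic maps from a plane domain into a Hadamard
manifold, then $d(u,v)$ is subharmonic \cite{SY}. (The function $d$ is convex on
$N\times N$.)

\item[(B)] A rectifiable Jordan curve on the boundary of a geodesic ball of $N$
bounds a least area disc in that compact convex ball. The disc is given by a map
$u\in C^{0}(\overline D,N)$ which is smooth, conformal and harmonic in $D$, and
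whose boundary values parametrize the curve monotonically (Morrey \cite{Mo}; see
\cite{MY} for convex manifolds). If $n=3$, then $u$ is injective (Meeks and Yau
\cite{MY}).

\item[(C)] Let $V_{j}\in C^{0}(\overline D,\mathbb R^{n})\cap H_{2}^{1}$ have
bounded Dirichlet integrals. Suppose that the $V_{j}|\partial D$ are monotone
parametrizations of one Jordan curve, taking three fixed points of $\partial D$
to three fixed distinct points of the curve. Then a subsequence converges
uniformly on $\partial D$ to a monotone parametrization of the curve (Courant and
Lebesgue; see \cite[Ch.~III]{Co} or \cite[4.3]{DHS}).

\item[(D)] Let $u:D\to N$ be a non-constant conformal harmonic map and
$z_{0}\in D$. There are an integer $m\geq1$ and coordinates
$(w,t)\in\mathbb C\times\mathbb R^{n-2}$ centred at $u(z_{0})$ such that
\[
u(z_{0}+\zeta)=(\zeta^{m},0)+h(\zeta),\qquad
|h|+|\zeta||\nabla h|=o(|\zeta|^{m})
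\]
(Hartman and Wintner \cite{HW}; see also \cite{Gu}). Thus $u$ is a branched
minimal immersion, with a branch point where $m>1$.
\end{enumerate}

Our first estimate is a Schwarz lemma. If all sectional curvatures were at most
$-a^{2}$ it would follow from that of Ahlfors \cite{Ah}, but (\ref{hyp}) gives
this bound only for the radial ones.

\begin{lemma}\label{schwarz}
Every conformal harmonic map $u:D\to N$ satisfies
\[
\lambda(z)\leq\frac{5}{a(1-|z|)} .
\]
\end{lemma}

\begin{proof}
The function $\lambda$ is the locally uniform limit of $d(u(z+s),u(z))/s$ as
$s\downarrow0$. By (A) it is subharmonic, and hence so is $\lambda^{2}$. Fix $z$
and $0<\delta<1-|z|$, and put $\eta(\zeta)=\max\{0,1-|\zeta-z|/\delta\}$. Then
$\int|\nabla\eta|^{2}=\pi$ and $\int\eta^{2}=\pi\delta^{2}/6$. Since
$|\nabla(\varphi\circ u)|\leq a\lambda$, Lemma \ref{lap} gives
\[
a^{2}\int\eta^{2}\lambda^{2}\leq-2\int\eta\,\nabla\eta\cdot\nabla(\varphi\circ u)
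\leq2a\sqrt{\pi}\left(\int\eta^{2}\lambda^{2}\right)^{1/2}.
\]
As $\eta$ is radial about $z$, the mean value inequality yields
\[
\frac{\pi\delta^{2}}{6}\lambda(z)^{2}\leq\int\eta^{2}\lambda^{2}
\leq\frac{4\pi}{a^{2}} .
\]
Let $\delta\to1-|z|$.
\end{proof}

Fix a Jordan curve $\Gamma\subset\partial B$ of Euclidean length $L<\infty$. For
$R>0$ the curve $\Gamma_{R}=\Phi^{-1}(g(R)\Gamma)$ lies on the geodesic sphere
$r=R$, and (\ref{comp}) gives
\begin{equation}\label{len}
\length(\Gamma_{R})\leq\Lambda F(R)L .
\end{equation}
Let $u_{R}$ be a disc spanning $\Gamma_{R}$ as in (B), and let
$U_{R}=\Phi\circ u_{R}$.

\begin{lemma}\label{energy}
For every $R>0$ we have $\displaystyle\int_{D}|\nabla U_{R}|^{2}\leq\Lambda L$.
\end{lemma}

\begin{proof}
Write $u=u_{R}$. We first bound the lengths of the images of the circles $|z|=t$
by the usual device of inscribed polygons. For $\omega=e^{2\pi i/m}$ the function
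\[
P_{m}(z)=\sum_{l=1}^{m}d\left(u(\omega^{l-1}z),u(\omega^{l}z)\right)
\]
is continuous on $\overline D$ and, by (A), subharmonic in $D$. On $\partial D$
it is the length of a polygon inscribed in $\Gamma_{R}$. So
$P_{m}\leq\length(\Gamma_{R})$ in $D$, and letting $m\to\infty$ we get
\[
\int_{|z|=t}\lambda\,|dz|\leq\length(\Gamma_{R}),\qquad0<t<1 .
\]
By Lemma \ref{lap} and the divergence theorem,
\[
\int_{|z|<t}|\nabla U_{R}|^{2}
\leq\int_{|z|=t}\partial_{\nu}(\psi\circ u)\,|dz|
\leq\length(\Gamma_{R})\,\max_{|z|=t}\Vert\grad\psi(u(z))\Vert .
\]
As $t\to1$ the maximum tends to $g(R)^{2}/F(R)\leq1/F(R)$, and (\ref{len})
completes the proof.
\end{proof}

\section{The limit disc and proof of Theorem \ref{main}}

The following elementary lemma turns a Sobolev trace into continuous boundary
values.

\begin{lemma}\label{bdry}
Suppose that $U\in C^{1}(D,\mathbb R^{n})\cap H_{2}^{1}$ has a continuous trace
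$\gamma$, and that $|\nabla U(z)|\leq C/(1-|z|)$. Then $U$, extended by $\gamma$,
is continuous on $\overline D$.
\end{lemma}

\begin{proof}
Let $z=(1-\delta)e^{i\theta_{0}}$ with $0<\delta\leq1/2$, and let
$0<\varepsilon<1$. Denote by $E(\delta)$ the integral of $|\nabla U|^{2}$ over
the annulus $1-\delta<|\zeta|<1$, and by $\omega_{\gamma}$ the modulus of
continuity of $\gamma$. For almost every $\theta$ the radial limit of $U$ at
$e^{i\theta}$ is $\gamma(e^{i\theta})$. For such $\theta$ with
$|\theta-\theta_{0}|<\varepsilon\delta$, go from $z$ along the circle to
$(1-\delta)e^{i\theta}$ and then radially outwards. This gives
\[
|U(z)-\gamma(e^{i\theta_{0}})|\leq C\varepsilon
+\int_{1-\delta}^{1}|\nabla U(te^{i\theta})|\,dt+\omega_{\gamma}(\delta).
\]
Averaging over these $\theta$ and using the Cauchy--Schwarz inequality,
\[
|U(z)-\gamma(e^{i\theta_{0}})|\leq C\varepsilon
+\sqrt{E(\delta)/\varepsilon}+\omega_{\gamma}(\delta).
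\]
The right side does not depend on $\theta_{0}$. Let first $\delta\to0$ and then
$\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Consider the discs $u_{j}$, $j=1,2,\dots$. The boundary values of $U_{j}/g(j)$
parametrize $\Gamma$ monotonically. After composing $u_{j}$ with a conformal or
anticonformal automorphism of $D$, we may assume that they take $1,i,-1$ to three
fixed distinct points of $\Gamma$. Recall that $|U_{j}|<1$ and $g(j)\to1$. By
Lemma \ref{energy} and (C), a subsequence of $(U_{j})$ converges weakly in
$H_{2}^{1}$ to a map $U$, and uniformly on $\partial D$ to a monotone
parametrization $\gamma$ of $\Gamma$. The trace operator is weakly continuous, so
$U$ has trace $\gamma$. In particular $U$ is not constant.

By Lemma \ref{schwarz} and (\ref{gradU}),
\begin{equation}\label{two}
d(u_{j}(z),u_{j}(0))\leq\frac5a\ln\frac1{1-|z|},\qquad
|\nabla U_{j}(z)|\leq\frac{8\,\mu(r(u_{j}(z)))}{a(1-|z|)} .
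\end{equation}
Suppose that $r(u_{j}(0))\to\infty$ along a subsequence. By the first inequality
$r\circ u_{j}\to\infty$ locally uniformly. Since $\mu$ tends to $0$ at infinity,
the second gives $\nabla U_{j}\to0$ locally uniformly. Then $U$ is constant, a
contradiction.

So the points $u_{j}(0)$ stay in a compact set. Thus the maps $u_{j}$ and their
gradients are locally uniformly bounded, and by the harmonic map equation so are
their Laplacians in normal coordinates at $o$. By the interior $L^{p}$ and
Schauder estimates, a subsequence converges locally in $C^{2}$ to a conformal
harmonic map $u:D\to N$, and $U=\Phi\circ u$.

As $\mu$ is bounded, (\ref{two}) gives $|\nabla U|\leq C/(1-|z|)$. By Lemma
\ref{bdry}, $U$ is continuous on $\overline D$ with boundary values $\gamma$. In
particular $|U(z)|\to1$ as $|z|\to1$, which says that $u$ is proper. By (D) it is
a branched minimal immersion. If $n=3$ the maps $u_{j}$ are injective by (B), and
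$u$ is an embedding by Lemma \ref{emb} below.
\end{proof}

\section{The three dimensional case}

It remains to see that embeddedness survives in the limit. This step is stated
without details in \cite{RT}. The arguments are standard, and we include them for
completeness.

\begin{lemma}\label{emb}
Let $n=3$. If injective $C^{1}$ maps $u_{j}:D\to N$ converge locally in $C^{1}$
to a proper conformal harmonic map $u$, then $u$ is an embedding.
\end{lemma}

\begin{proof}
We first exclude branch points. Take $z_{0}$, $m$ and $(w,t)$ as in (D), and put
$W(\zeta)=w(u(z_{0}+\zeta))$. If $\varepsilon$ is small, then on the annulus
$\varepsilon/2\leq|\zeta|\leq2\varepsilon$ we have
$|W-\zeta^{m}|<|\zeta|^{m}/2$, and $|W|$ has positive radial derivative. For large
$j$ the same holds for $W_{j}(\zeta)=w(u_{j}(z_{0}+\zeta))$. So the level set
$|W_{j}|=\varepsilon^{m}$ in the annulus meets each radius exactly once. It is a
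Jordan curve along which $W_{j}$ has winding number $m$. Its image under $u_{j}$
is a Jordan curve in the cylinder $|w|=\varepsilon^{m}$, and such a curve winds at
most once around the cylinder. Hence $m=1$, and $u$ is an immersion.

Next let $u(p)=u(q)$ with $p\neq q$. Choose coordinates $(w,t)$ centred at this
point, with the $t$-axis transversal to both tangent planes. Disjoint
neighbourhoods of $p$ and $q$ are mapped onto the graphs of functions $f_{p}$ and
$f_{q}$ over a small disc. On a smaller disc these are uniform limits of functions
describing the corresponding pieces of $u_{j}(D)$, and those pieces are disjoint.
So $f_{p}-f_{q}$ does not change sign there. It vanishes at $0$, and both
functions solve the minimal surface equation, so $f_{p}=f_{q}$ near $0$ by the
strong maximum principle.

Thus any two sheets of $u$ through a point coincide near that point. As $u$ is
proper, $\Sigma=u(D)$ is an embedded surface and $u:D\to\Sigma$ is a finite
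covering, which is the universal one. Its deck transformations are conformal or
anticonformal, so they form a finite group of isometries of the Poincar\'e disc.
Such a group has a fixed point. Since it acts freely, it is trivial. Hence $u$ is
injective, and a proper injective immersion is an embedding.
\end{proof}

\end{document}
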